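# Polynomial Images of Sparse Sequences in Local Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that no infinite set of real numbers has an affine copy in every set of positive measure. Burgin and Yip asked whether every null sequence can still be avoided when affine maps are replaced by nonconstant polynomials. We show that over every non-archimedean local field $K$ the answer to their question is no. If $(a_n)$ tends to zero at a sufficiently fast doubly exponential rate, then every subset of $K$ of positive measure contains its image under a nonconstant polynomial of degree at most five. The proof also shows that the affine form of Erdős's conjecture is false in $K^d$ for $d\ge 5$.

## 1. Introduction

A set $A\subset\mathbb R$ is called *universal* if every measurable set of positive measure contains $x+tA$ for some $x$ and some $t\neq0$. Finite sets are universal, and Erdős [4] conjectured that there are no others. The conjecture was proved for slowly decreasing sequences by Falconer [5] and Eigen [3], and for sums of three infinite sets by Bourgain [1]. Kolountzakis [9] gave a probabilistic criterion in terms of gaps. See [8] for a survey. Geometric sequences were settled only recently, by OpenAI [10], and Jiang and Xi [7] extended the argument.

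**Theorem I** (OpenAI, Jiang–Xi). *A positive null sequence with $\liminf a_{n+1}/a_n>0$ is not universal.*

Sequences such as $2^{-2^n}$ are beyond this method. Burgin and Yip [2, Question 1.2] asked for more: given a decreasing null sequence, is there a set of positive measure containing none of its nonconstant polynomial images? They extended Kolountzakis's criterion to this setting.

**Theorem II** (Burgin–Yip). *Suppose a decreasing null sequence has arbitrarily large finite subsets $b_1>\dots>b_m$ with $-\log\min_i\big((b_i-b_{i+1})/b_1\big)=o(m)$. Then some set of positive measure contains no image of the sequence under a nonconstant polynomial.*

In the opposite direction, Feng, Lai and Xiong [6] showed that a sequence with $\limsup a_{n+1}/a_n<1$ has a bi-Lipschitz image in every set of positive measure. A bi-Lipschitz map can adjust each point separately. We know of no published result that places a fixed infinite set in every set of positive measure using finitely many parameters.

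In this paper we settle the question of Burgin and Yip over the non-archimedean local fields, such as $\mathbb Q_p$ and $\mathbb F_q((t))$. Let $K$ be such a field, equipped with Haar measure, and let $a_1,a_2,\ldots\in K$ satisfy
$$|a_1|<1,\qquad 0<|a_{n+1}|\le |a_n|^{10^6}. \tag{1}$$

**Theorem 1.** *For every measurable $E\subset K$ of positive measure there is a nonconstant $P\in K[z]$ of degree at most $5$ with $P(a_n)\in E$ for all $n$.*

We deduce this from a uniform statement in any dimension. Let $\mathcal O$ be the ring of integers of $K$, and let $\pi$ be a uniformizer.

**Theorem 2.** *There is $\varepsilon_0=\varepsilon_0(K,d)>0$ with the following property. If $E\subset\mathcal O^d$ is compact and has relative measure at least $1-\varepsilon_0$, then there are $x,t_1,\dots,t_5\in\mathcal O^d$ such that*
$$x+a_nt_1+a_n^2t_2+\dots+a_n^5t_5\in E\qquad\text{for all }n,$$
*and the reductions of $t_1,\dots,t_5$ modulo $\pi$ have rank $\min(d,5)$.*

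**Corollary 1.** *For $d\ge5$ there is an infinite set $A\subset K^d$ such that every subset of $K^d$ of positive measure contains an invertible affine image of $A$.*

*Remark.* Both problems were posed over $\mathbb R$, and we do not settle them there.

We choose $t_1$ one digit at a time, as is common for lacunary sequences (compare Peres and Schlag [11]), and bias each digit so that the points move towards $E$. Two points may need the same digit. We show that large biases rarely compete, and we schedule the small biases at random so that they rarely compete with anything. These estimates must survive conditioning on the event that all the points land in $E$. To achieve this we read the same weighted measure in a second order, in which two prescribed points have coefficients to themselves. This is the reason for having five coefficients.

Section 2 counts the possible competitions. Section 3 steers one point into $E$, and Section 4 schedules the steering of all the points. The theorems are proved in Section 5, and Section 6 records what remains open.

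## 2. Notation and preliminaries

### 2.1. Notation

Give $\Omega=\mathcal O^d$ its Haar probability measure. A *ball of level $p$* is a coset of $\pi^p\Omega$, and $\mathcal F_p$ is the $\sigma$-algebra these balls generate. Each ball has $b=|\mathcal O/\pi\mathcal O|^d$ children. *Step $p$* is the passage from level $p-1$ to level $p$.

Let $s_k$ be the valuation of $a_k$, so that $s_1\ge1$ and $s_{k+1}\ge10^6s_k$. Until the final compactness argument we use only $a_1,\dots,a_N$, where $N\ge 2$.

A *site* is a pair $(k,p)$ with $1\le k\le N$ and $p\in\mathbb Z$. We call $k$ its *row*. Sites $(k,p)$ and $(l,p')$ in different rows are *tied* if
$$p-js_k=p'-js_l\quad\text{for some }j\in\{1,3,5\}.$$
A site is tied to at most three sites of any other row.

The *length* of an integer is the least value of $\sum|n_k|$ over its representations $\sum n_ks_k$ with $n_k\in\mathbb Z$, and is infinite if there are none. A representation with $\sum|n_k|\le4\cdot10^5$ is unique, and we then say that $k$ *occurs* in the integer if $n_k\ne0$. Distances between integers are always lengths of differences, and $D(p,L)$ is the set of integers within distance $L$ of $p$. Tied sites have levels at distance at most $10$.

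We will fix constants $c_1,\eta,A,\theta,\kappa,i_0$, in that order, all depending only on $b$. Constants implied by $\ll$ may depend on them, but those in $O(\cdot)$ are absolute. None depends on $E$ or $N$.

### 2.2. Preliminaries

By a *supermartingale of measures* we mean a sequence of finitely supported random measures, of total mass at most $1$, for which the mass of each point is a supermartingale.

**Lemma 1.** *Let $\mu_1,\dots,\mu_N$ be a supermartingale of measures on $\mathbb Z^{N+1}$, with basis $e_0,\dots,e_N$, and let $m$ be the expected total mass of $\mu_1$. For $0<\lambda_0\le8$,*
$$\mathbb E\sum_k\sum_{z,z'}\mu_k(z)\mu_k(z')\ll\lambda_0^{1/2}m,$$
*where the inner sum is over $z-z'=je_k$ with $0<|j|\le5$ and $\mu_k(z),\mu_k(z')\le\lambda_0$.*

*Proof.* It suffices to bound by $O(\lambda^{1/2}m)$ the terms whose larger factor lies in $(\lambda/2,\lambda]$. Let $T_z$ be the first $k$ with $\mu_k(z)>\lambda/2$, and let $H$ be the number of $z$ with $T_z<\infty$. The maximal inequality gives $\mathbb EH\le2m/\lambda$. It also shows that, given the past at time $T_z$, the expected number of $z'$ with $T_z\le T_{z'}<\infty$ is at most $2/\lambda$. Hence $\mathbb EH^2\ll m/\lambda^2$.

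For each $z$ let $k_1<\dots<k_{n(z)}$ be the indices $k$ for which some $z+je_k$, $0<|j|\le5$, has $\mu_k$-mass above $\lambda/2$. These are stopping times, and the terms in question total
$$\ll\lambda\sum_z\sum_{h\le n(z)}\min\big(\lambda,\mu_{k_h}(z)\big).$$
Put $h_0=\lceil\lambda^{-1/2}\rceil$. By optional stopping, the terms with $h\le h_0$ have expectation $\ll\lambda h_0m$. Two points $z+je_k$ and $z+j'e_{k'}$ with $k\ne k'$ determine $z$ up to two choices, so $\sum_zn(z)(n(z)-1)\le2H^2$. The remaining terms therefore total $\ll\lambda^2H^2/h_0$. ∎

**Proposition 1.** *Let $\sigma_1,\dots,\sigma_N$ be a supermartingale of measures on $\mathbb Z$, let $m=\mathbb E\sigma_1(\mathbb Z)$, and let $0<\beta\le1$. Then*
$$\mathbb E\sum\sigma_k(p)\sigma_k(p')\ll\beta^{1/4}m,$$
*where the sum is over tied sites $(k,p),(l,p')$ with $k<l$ such that $D(p,590)$ and $D(p',590)$ both have $\sigma_k$-mass at most $\beta$.*

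*Proof.* We build a random map $\Phi:\mathbb Z\to\mathbb Z^{N+1}$, independent of the $\sigma_k$. Choose independent uniform integers $U_k\in[0,100s_k)$. Starting from $r_{N+1}=p$, write successively
$$r_{k+1}+U_k=d_ks_k+r_k,\qquad 0\le r_k<s_k\qquad(k=N,\dots,1).$$
Mark each index independently with probability $\beta^{1/4}/2$. Let $\Phi(p)$ be $(r_1,d_1,\dots,d_N)$, with each marked $d_k$ replaced by $\lfloor d_k/100\rfloor$.

Take a term of the sum, say with $p'=p+j(s_l-s_k)$. With probability at least $0.9$, passing from $p$ to $p'$ adds $j$ to $d_l$, subtracts $j$ from $d_k$, and changes neither $\lfloor d_l/100\rfloor$ nor any other coordinate. If moreover $l$ is marked and $k$ is not, then $\Phi(p)-\Phi(p')=je_k$.

Condition on the shifts $U_1,\dots,U_N$ and on the status of these two indices. If $\Phi(z)=\Phi(p)$ and $z\notin D(p,590)$, then at least five digits of $z$ and $p$ other than the $l$-th differ, and all of these must be marked. So the fibre of $\Phi$ through $p$ has expected $\sigma_k$-mass at most $2\beta$. The same holds for $p'$. Both masses are therefore at most $8\beta$ with conditional probability at least $1/2$.

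Thus each term is counted with probability $\gg\beta^{1/4}$ in the sum of Lemma 1, taken with $\mu_k=\Phi_*\sigma_k$ and $\lambda_0=8\beta$. ∎

The next result selects the ties that have to be prevented outright. Let $g_p\ge0$ be integrable functions on $\Omega$, all but finitely many of them zero. Put
$$m=\sum_p\int g_p,\qquad \sigma_k(p)=\mathbb E[g_p\mid\mathcal F_{s_k}](x)\quad(x\in\Omega). \tag{2}$$

**Proposition 2.** *Let $i_0$ be large. For each $i\ge i_0$ we can label every site $(k,p)$ as $i$-light, $i$-bad or $i$-essential, in a way depending only on $x\bmod\pi^{s_k}$, so that the following hold.*

1. *If $(l,p)$ is $i$-light, then $\sigma_k(D(p,600))\le2^{-36i}$ for all $k\le l$.*
2. *For all $x$, $p$ and $i$, there are $O(1)$ values of $k$ for which $(k,p)$ is $i$-bad.*
3. *Outside a set of $x$ of measure $O(m)$, each site is tied to at most $2^{i/100}$ $i$-essential sites, for every $i\ge i_0$.*

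*Proof.* Fix $i$. We build an increasing list of integers called *centres*. At stage $k$, as long as there is an integer $z$ with $\sigma_k(D(z,600))>2^{-36i}$ at distance more than $1200$ from all centres, add the least such $z$.

The sets $D(z,600)$ are disjoint and $\sigma_k$ is a martingale, so the expected number of centres is at most $2^{36i}m$. Hence, outside a set of $x$ of measure $O(m)$, there are at most $2^{37i}$ centres for every $i$.

Let $n_k(p,L)$ be the number of centres in $D(p,L)$ after stage $k$. Call $(k,p)$ light if $n_k(p,1200)=0$. Call it bad if it is not light, there are at most $2^{37i}$ centres after stage $k$, and for some $L\in\{1200,1210,\dots,371200\}$ these centres satisfy
$$\#\{z\in D(p,L):\ k\text{ does not occur in }p-z\}<2^{-i/1000}\,n_k(p,L).$$
Call every other site essential. Property 1 is immediate.

For property 2, fix $p$ and $L$. Divide the relevant $k$ into $O(1)$ groups, in each of which $n_k(p,L)$ varies by a factor at most $2^{i/2000}$. Consider the centres $z\in D(p,L)$ present at the first stage of a group. Each $k$ in the group that is bad because of $L$ occurs in $p-z$ for at least half of them. So there are at most $2L$ such $k$.

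For property 3, fix $j\in\{1,3,5\}$ and $\tau\in\mathbb Z$, and consider the essential sites $(k,p_k)$ with $p_k=\tau+js_k$. For each of them, the pigeonhole principle gives one of our radii $L$ with
$$n_k(p_k,L+10)\le2^{i/1000}n_k(p_k,L).$$
If $z\in D(p_k,L)$ and $k$ does not occur in $p_k-z$, then $k$ occurs in $\tau-z$. Hence $k$ occurs in $\tau-z$ for at least $2^{-i/500}n_k(\tau,L+5)$ centres $z\in D(\tau,L+5)$.

Each centre serves at most $L+5$ indices. So for a fixed $L$ and a fixed dyadic range of $n_k(\tau,L+5)$, there are $O(2^{i/500})$ such $k$. The total is $O(i2^{i/500})$, which suffices when $i_0$ is large. ∎

## 3. Steering one point

In this section and the next, $E\subset\Omega$ is a union of balls of one level, and $\varepsilon=|\Omega\setminus E|$ is small. Put $u_p=\mathbb E[1_E\mid\mathcal F_p]$. Let $\eta$ be a small negative power of $2$.

A probability measure on $\Omega$ is described by its steps: step $p$ chooses a child with probability $(1+X_p)/b$. Let $\delta_p$ be the maximum of $|X_p|$ over the $b$ children. The step is *hard* if $\delta_p>\eta$, and *soft* otherwise. Along a path we put
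$$\Delta_p=\min(\delta_p,\eta)^2,\qquad Q=\sum_p\Delta_p .$$

Our basic measure $\nu$ is a modified Doob transform. If $|u_p/u_{p-1}-1|\le\eta/4$ for all children, it uses $X_p=u_p/u_{p-1}-1$. Otherwise it moves to a fixed child with the largest $u_p$, and we call this event $B_p$. Thus $B_p\in\mathcal F_{p-1}$, the measure $\nu$ is supported on $E$, and each of its transition probabilities is either $0$ or at least $1/(2b)$.

In a soft step, $u_p^{-1/2}$ is multiplied in $\nu$-expectation by the uniform average of $(1+X_p)^{1/2}$. This is at most $e^{-c\delta_p^2}$, with $c=c(b)>0$. In a hard step, $u_p$ grows by a factor at least $1+\eta/(4b)$. After decreasing $c(b)$ we get
$$\mathbb E_\nu\Big[\exp\Big(c\sum_{p>n}\Delta_p\Big)\ \Big|\ \mathcal F_n\Big]\le u_n^{-1/2}. \tag{3}$$

Put $c_1=c/16$, $r=10^6$, $A=16br/\eta$ and $\theta=A^{-r}/(4b)$. Call a ball *clean* if it and all its ancestors have $E$-density at least $1-\kappa$. By (3) we may choose $\kappa<1/2$ so that $\nu(B_p\mid J)<\theta$ for every clean ball $J$ and every $p$. We assume $\varepsilon<\kappa$, so that $\Omega$ is clean. A clean ball $J$ satisfies $\nu(J)\ge|J|/2$.

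**The guide.** We will need to avoid hard steps at certain levels, which are disclosed only on request. The *guide* descends the tree holding a measure, initially $\nu$, conditioned on its current ball. Write $M(p)$ for the $\nu$-probability of $B_p$ given the current ball.

Before each step the guide makes *queries*, each of which names a level:

* First it queries, in increasing order, every $p$ for which $M(p)\ge\theta$ for the first time.
* Then, if the coming step of its measure is hard, it queries the level of that step once.

Each level has a fixed *answer*, an integer $j\ge0$. The $n$-th query is an *alarm* if its answer satisfies
$$j\ge\max(1,\ 1000\log_2n,\ I/1000),$$
where $I$ is the largest answer to an earlier alarm, or $0$ if there is none.

At an alarm, the guide gives each level $p$ named in the last $r$ alarms the barrier $A\max(\theta,M(p))$. It then replaces its measure by $\nu$, conditioned on the current ball and on the event $F$ that none of these $M(p)$ later exceeds its barrier. By the maximal inequality, $F$ has conditional probability at least $1-r/A$.

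No query is made in a clean ball, and no level is queried more than twice. Let $R$ be the total number of queries.

A *script* is a finite set $S$ of pairs $(n,j)$ of positive integers, with distinct first entries and with $j\ge1000\log_2n$. Let $\|S\|$ be the sum of its second entries. The script of a run lists the numbers and answers of its alarms. Conversely, let $\nu_S$ be the law of the guide's path when it treats exactly the queries numbered in $S$ as alarms. All of $X_p$, $\Delta_p$, $Q$, $R$ and the queried levels are functions of $S$ and the path.

**Lemma 2.** *If, in a run with script $S$, the guide makes a hard step at a level with answer $j\ge 1$, then $2^j\le R^{1000}+2^{\|S\|/1000}$.*

*Proof.* The level $p$ was queried just before the step. If that query was not an alarm, the bound follows from the definition.

Suppose it was an alarm. The new conditioning changes the next transition probabilities of $\nu$ by factors within $4br/A=\eta/4$ of $1$. Since the step is hard, $B_p$ holds, so $M(p)=1$.

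The level $p$ was also queried when $M(p)$ first reached $\theta$, and at that moment $M(p)\le2b\theta$. That query was an alarm, because the threshold for alarms never decreases. Until $r$ further alarms have occurred, the barriers keep $M(p)\le2b\theta A^r=1/2$. So $r$ further alarms did occur, each with answer at least $j/1000$. Thus $\|S\|\ge1000j$. ∎

Put $G=(1+R)^{4000}\,2^{\|S\|/250}$ and
$$g_p=\sum_S2^{-\|S\|/100}\,G^2\,e^{c_1Q/2}\,\Delta_p\,\frac{d\nu_S}{dy}. \tag{4}$$

**Lemma 3.** *We have $\sum_p\int g_p\ll\varepsilon^{1/8}$.*

*Proof.* Each conditioning is on an event of probability at least $1/2$, so $\nu_S\le2^{|S|}\nu$.

Let $\zeta_p$ be the largest relative change of $\nu(F\mid\cdot)$ at step $p$, over the children charged by $\nu$. Here $F$ is the current conditioning event, with $F=\Omega$ before the first alarm. The argument for (3), applied to $\nu(F\mid\cdot)^{-1/2}$, gives
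$$\mathbb E_{\nu_S}\exp\Big(c\sum_p\zeta_p^2\Big)\le2^{|S|}.$$
If $Q_\nu$ denotes the value of $Q$ for $\nu$ itself, then $Q\le2Q_\nu+8\sum\zeta_p^2$. Cauchy–Schwarz gives $\mathbb E_{\nu_S}e^{c_1Q}\ll2^{|S|}$.

Let $T_p$ be the first time at which $M(p)\ge\theta$. The number of queries of the first kind is at most
$$\theta^{-1}\sum_p1_{T_p<\infty}\,\nu(B_p\mid\mathcal F_{T_p}).$$
By duality and Doob's maximal inequality, each moment of this sum is bounded in terms of the same moment of $\sum_p1_{B_p}\le Q_\nu/\eta^2$. There are at most $Q/\eta^2+|S|$ queries of the second kind. Hence $\mathbb E_{\nu_S}(1+R)^{32000}\ll4^{|S|}$.

On paths that stay clean, $\nu_S$ agrees with $\nu$ and $Q=Q_\nu$. The other paths have probability $\ll\varepsilon$, by the maximal inequality. Since (3) gives $\mathbb E_\nu Q_\nu^4\ll\varepsilon$, we get $\mathbb E_{\nu_S}Q^4\ll2^{|S|}\varepsilon^{1/2}$.

Hölder's inequality now bounds $\sum_p\int g_p$ by a constant times
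$$\varepsilon^{1/8}\sum_S4^{|S|}2^{-\|S\|/500}\le\varepsilon^{1/8}\exp\Big(4\sum_{n\ge1}\ \sum_{j\ge1000\log_2n}2^{-j/500}\Big)\ll\varepsilon^{1/8}.\qquad∎$$

## 4. Steering all the points

Apply (2) and Proposition 2 to the functions (4). Call $x$ *regular* if it satisfies property 3 of Proposition 2, if $\sigma_k(\mathbb Z)\le1$ for all $k$, and if $u_p(x)\ge1-\kappa/2$ for all $p$. The irregular $x$ have measure $\ll\varepsilon^{1/8}$. For the following construction, fix a regular $x$.

**Coins.** A soft step has *class* $i$ if $2^{-i-1}<\delta_p\le2^{-i}$. A *coin* is a pair $e=(v,i)$, where $v$ is a site and $2^{-i}\le\eta$. Let the $\xi_e\in\{0,1\}$ be independent, with means $\rho_e=2^{-i/2}$.

The coin $(w,j)$ *blocks* $(v,i)$ if $w$ is tied to $v$, $j\ge\max(i,i_0)$, and $w$ is $j$-essential. We take $i_0$ so large that the means of the coins blocking any given coin sum to at most $\eta$. Put
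$$\gamma_e=\frac{\xi_e}{\rho_e}\prod_{e'\text{ blocks }e}\frac{1-\xi_{e'}}{1-\rho_{e'}}.$$
Then $\mathbb E\gamma_e=1$ and $0\le\gamma_e\le2/\rho_e$.

**The densities.** Given the coins, we define for each row $k$ a probability density
$$h_k=\prod_{p>6s_k}(1+Y_p).$$
On a ball of level $6s_k$ that is not clean, all $Y_p$ vanish, and we say the row *fails* at level $6s_k$.

On a clean ball we run the guide along the path. The answer for level $p$ is the largest $j\ge i_0$ such that $\xi_{(w,j)}=1$ for some $j$-essential site $w$ tied to $(k,p)$. It is $0$ if there is no such $j$, and it is almost surely finite. If $X_p$ describes the guide's step, we set
$$Y_p=\begin{cases}X_p&\text{if the step is hard or }\delta_p=0,\\ \gamma_{((k,p),i)}\,X_p&\text{if it is soft of class }i.\end{cases}$$
There is one exception. Until the row fails, a step of class $i\ge i_0$ at an $i$-bad site is *skipped*, which means that $Y_p=0$. The row fails at the first level where the product of $1+X_p$ over the skipped steps leaves $(1/2,2)$.

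After a soft step the guide can continue from every child, so this is well defined. Once a factor of $h_k$ vanishes, we set all later $Y_p=0$. If the row does not fail along $y$ and $h_k(y)>0$, then $y\in E$.

For a site $v=(k,p)$ with $p>6s_k$, define two $\mathcal F_{p-1}$-measurable functions:

* $\alpha_v$ is the maximum of $|Y_p|$ over the children if the row has not yet failed, and is $0$ otherwise.
* $\varphi_v$ is the indicator that the row fails at level $p-1$.

Both vanish at all other sites.

Averaging over the coins nearly restores the guide's steps, even for two rows at once.

**Lemma 4.** *Let $\mathcal V$ be a finite set of coins at distinct sites in at most two rows, and let $|X_e|\le\rho_e^2$ for $e\in\mathcal V$. Put $\Pi=\prod_{\mathcal V}(1+\gamma_eX_e)$. Let $\Gamma$ be the sum of $X_eX_{e'}$ over the unordered pairs in $\mathcal V$ in which one coin blocks the other. Then, for every finite set $\mathcal W$ of coins,*
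$$\mathbb E\Big[\Pi\prod_{\mathcal W}\xi_e\Big]\le\prod_{\mathcal W}2\rho_e\cdot\prod_{\mathcal V}(1+X_e)\cdot\exp\Big(-\Gamma+O(\sqrt\eta)\sum_{\mathcal V}X_e^2\Big).$$

*Proof.* Each factor of $\Pi$ is $1+O(\sqrt\eta)$, and each coin affects at most seven factors. Weight the law of the coins by a subproduct of $\Pi$, possibly with some coins frozen at $0$. Given all the other coins, an unfrozen coin $e$ then equals $1$ with probability $(1+O(\sqrt\eta))\rho_e$. This reduces the lemma to the case $\mathcal W=\emptyset$. It also shows that the weighted mean of $\gamma_e$ is $1+O(\sqrt\eta)$.

We insert the factors one at a time. Let $\Pi'$ be the product so far and $e$ the next coin. Let $\mathcal D$ consist of $e$ and the coins that block it. Let $\Pi^0$ be $\Pi'$ with all coins of $\mathcal D$ set to $0$, and let $\Pi^1$ be the same except that $\xi_e=1$. Then $\mathbb E[\gamma_e\Pi']=\mathbb E\Pi^1$.

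Among the coins already inserted, let $\mathcal U_2$ be those that block $e$, and let $\mathcal U_1$ be the others that $e$ blocks. Put
$$r_e=\sqrt\eta\sum_{f\in\mathcal U_1\cup\mathcal U_2}|X_f|+\sum_{e'\in\mathcal D}\rho_{e'}\sum_{f\in\mathcal V:\ e'\text{ blocks }f}|X_f| .$$
Write $\gamma^0_f$ for $\gamma_f$ with the coins of $\mathcal D$ set to $0$. Since $\Pi^1/\Pi^0=\prod_{\mathcal U_1}(1+\gamma_f^0X_f)^{-1}$, we have
$$\mathbb E\Pi^1=\Big(1-\sum_{\mathcal U_1}X_f+O(r_e)\Big)\mathbb E\Pi^0 .$$

Next, $\Pi'/\Pi^0=F_1F_2$, where $F_2=\prod_{\mathcal U_2}(1+\gamma_fX_f)$ and $F_1$ is the product of $(1+\gamma_f^0X_f)^{-1}$ over the inserted $f$ blocked by some $e'\in\mathcal D$ with $\xi_{e'}=1$. If $n$ coins of $\mathcal D$ equal $1$, then
$$F_1-1=O\Big(2^n\sum_{e'\in\mathcal D}\xi_{e'}\sum_{f\in\mathcal V:\ e'\text{ blocks }f}\gamma_f^0|X_f|\Big).$$
Under the weight $\Pi^0$, the coins of $\mathcal D$ keep their original law and are independent of the rest. Hence
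$$\mathbb E\Pi'=\Big(1+\sum_{\mathcal U_2}X_f+O(r_e)\Big)\mathbb E\Pi^0 .$$

Inserting $e$ therefore multiplies the expectation by
$$1+X_e\Big(1-\sum_{\mathcal U_1\cup\mathcal U_2}X_f+O(r_e)\Big).$$
Each coin affects at most seven factors, and $\sum_{\mathcal D}\rho_{e'}\le2\sqrt\eta$. So Cauchy–Schwarz gives $\sum_e|X_e|r_e=O(\sqrt\eta)\sum_eX_e^2$. Taking logarithms finishes the proof. ∎

From now on $x,t_1,\dots,t_5$ are uniform in $\Omega$, independent of each other and of the coins, and
$$y_k=x+a_kt_1+\dots+a_k^5t_5 .$$
Functions attached to row $k$ are evaluated at $y_k$. Given $x$, the point $y_k$ is uniform in $x+\pi^{s_k}\Omega$. For $k<l$, the pair $(y_k,y_l)$ is uniform among the pairs congruent modulo $\pi^{s_k}$. Let $1_{\rm reg}$ be the indicator that $x$ is regular.

**Proposition 3.** *If $\eta$ is small enough, then*
$$\sum_{\substack{v=(k,p),\ w=(l,p')\\ \text{tied},\ k<l}}\mathbb E\big[1_{\rm reg}\,h_kh_l\,\alpha_v\alpha_w\big]+\sum_{v=(k,p)}\mathbb E\big[1_{\rm reg}\,h_k\varphi_v\big]\ll\varepsilon^{1/8}.$$

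*Proof.* **Averaging over the coins.** Fix $k<l$, a regular $x$, and values $y,y'$ of $y_k,y_l$ whose starting balls are clean. Fix scripts $S,S'$. Primes will refer to row $l$. These data determine the guides' steps, the queried levels and the skipped steps.

If the runs along $y$ and $y'$ have scripts $S$ and $S'$, then each alarm with answer $j$ is witnessed by one of at most $2^{j/100}$ coins being equal to $1$. A coin can witness at most twelve alarms, and
$$2^{j/100}\,(2\cdot2^{-j/2})^{1/12}\le2^{-j/100}\qquad(j\ge i_0).$$
Sum over the choices of witnesses, and apply Lemma 4 to the soft steps that are not skipped. The skipped factors $1+X_p$ have product at least $1/4$ in each row. We obtain
$$\mathbb E_\xi\big[h_k(y)h_l(y')\,1_{\text{scripts }S,S'}\big]\ll2^{-(\|S\|+\|S'\|)/100}f_S(y)f'_{S'}(y')\,e^{-\Gamma+O(\sqrt\eta)(Q+Q')}. \tag{5}$$
Here $f_S=\prod_{p>6s_k}(1+X_p)$ is the density of $\nu_S$ conditioned on the starting ball, so $f_S\le2\,d\nu_S/dy$.

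The labels of the sites in rows $k$ and $l$ are determined by $y\bmod\pi^{s_k}$ and $y'\bmod\pi^{s_l}$. So the right side of (5) depends only on $y,y',S,S'$. The analogous bound holds for one row, with $\Gamma=0$.

**The cost of a tie.** Suppose $v,w$ are tied and $\alpha_v\alpha_w\ne0$. Write $\Delta_v,\Delta_w$ for the values of $\Delta$ at the two steps. If neither step has class at least $i_0$, then $\alpha_v\alpha_w\ll\Delta_v\Delta_w$.

Otherwise let $i\ge i_0$ be the larger class present, and for this paragraph let $w$ denote a site having it. Then $\alpha_v\alpha_w\ll2^{4i}\Delta_v\Delta_w$ and $\xi_{(w,i)}=1$. The site $w$ is not $i$-bad, since its step was not skipped. If $w$ is $i$-essential, its coin would block a soft step at $v$. So in this case the step at $v$ is hard and its level has answer at least $i$. Lemma 2 then gives $2^{4i}\ll GG'$.

In all cases, therefore,
$$\alpha_v\alpha_w\ll GG'\,\omega_{vw}\,\Delta_v\Delta_w, \tag{6}$$
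where $\omega_{vw}=2^{4i}$ if the larger class is $i\ge i_0$ and one of the two sites is $i$-light, and $\omega_{vw}=1$ otherwise.

**Removing $\Gamma$.** Fix $y'$ and the starting ball of $y$, and give $y$ the density $f_S$. Then $\Gamma=\sum_pX_pb_p$, summed over soft steps, where $b_p$ is predictable and $|b_p|\le3\eta$. The conditional mean of $X_p$ lies in $[0,\delta_p^2]$. So $\Gamma$ differs by at most $3\eta Q$ from the final value $M$ of a martingale starting at $0$.

Let $Z=\sum\Delta_v\Delta_w$, summed over the ties between the two rows. Then $Z\le3\eta^2Q$. By Hoeffding's lemma, the partial sums of $M$ and $Z$ make $\cosh(2M)e^{-6Z}$ a supermartingale. Hence
$$\mathbb E\big[(\cosh2M-1)e^{-6Z}\big]\le1-\mathbb Ee^{-6Z}\le6\,\mathbb EZ .$$
By separating the cases $|M|\le1$ and $|M|>1$, we have for every $T\ge0$
$$Te^{|M|}\ll T+T^2e^{6Z}+(\cosh2M-1)e^{-6Z}.$$
Apply this with
$$T=e^{O(\sqrt\eta)(Q+Q')}GG'\sum\omega_{vw}\Delta_v\Delta_w,$$
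and use $(\sum\omega_{vw}\Delta_v\Delta_w)^2\le Z\sum\omega_{vw}^2\Delta_v\Delta_w$. When $\eta$ is small in terms of $c_1$, we conclude that
$$\mathbb E\big[Te^{|M|}\big]\ll\mathbb E\Big[e^{c_1(Q+Q')/2}(GG')^2\sum\omega_{vw}^2\Delta_v\Delta_w\Big]. \tag{7}$$

**Summing the ties.** From the regularity of $x$ we keep only the condition that $\sigma_n(\mathbb Z)\le1$ for all $n\le k$. It depends only on the common ball of $y$ and $y'$ at level $s_k$. Let $\tilde\sigma_k$ be $\sigma_k$ times the indicator of this condition. This is a supermartingale of measures.

Combine (5), (6) and (7), and sum over $S$ and $S'$. Given their common ball, $y_k$ and $y_l$ are independent and uniform. By (4) and property 1 of Proposition 2, the first sum in the proposition is
$$\ll\mathbb E\sum_{\text{ties},\ k<l}\tilde\sigma_k(p)\tilde\sigma_k(p')\Big(1+\sum_{i\ge i_0}2^{8i}\,1\big\{\tilde\sigma_k(D(p,590)),\ \tilde\sigma_k(D(p',590))\le2^{-36i}\big\}\Big).$$
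By Proposition 1 and Lemma 3, this is $\ll\varepsilon^{1/8}\big(1+\sum_i2^{8i-9i}\big)\ll\varepsilon^{1/8}$.

**Failures.** If $x$ is regular and row $k$ fails at level $6s_k$, then $|u_p(y_k)-u_{s_k}(y_k)|>\kappa/2$ for some $p\in[s_k,6s_k]$. By Doob's inequality, these events have total probability
$$\ll\sum_k\|u_{6s_k}-u_{s_k}\|_2^2\le\varepsilon .$$

Under $h_k$ a skipped step is uniform, so the product of the skipped factors $1+X_p$ is a martingale. By Chebyshev's inequality, the probability of a later failure is $\ll\mathbb E[h_k\sum_{\rm skipped}\Delta_p]$.

Apply the one-row form of (5), and sum over $k$. For fixed $y,S,p$ the class $i$ of step $p$ is fixed. By property 2 of Proposition 2, only $O(1)$ sites $(k,p)$ are $i$-bad for $y$. The total is therefore $\ll\sum_p\int g_p\ll\varepsilon^{1/8}$. ∎

## 5. The main theorems

The *time* of a site $(k,p)$ is $p-s_k$. Let $P_\tau$ be the product of the factors $1+Y_p(y_k)$ over all sites of time at most $\tau$, and put
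$$V_\tau=\sum\alpha_v\alpha_w+\sum\varphi_v .$$
The first sum is over unordered tied pairs of sites of time at most $\tau$, and the second is over all sites of time at most $\tau$.

We use an elementary estimate. Suppose the variables $Y_v$ have mean zero and $|Y_v|\le\alpha_v\le b$, and that $W=\sum_{\{v,w\}}\alpha_v\alpha_w\le1$. Then $\sum\alpha_v\le b+2$, and expanding the product gives
$$\Big|\mathbb E\prod(1+Y_v)-1\Big|\le C_bW . \tag{8}$$

The next lemma says that, as long as $V_\tau<1$, the weights of the other rows cannot concentrate the joint law of two given rows.

**Lemma 5.** *Fix a regular $x$, the coins, and $k<l$. Let $F,F'\ge0$ be measurable with respect to $\mathcal F_{s_k+\tau}$ and $\mathcal F_{s_l+\tau}$ respectively. Then*
$$\mathbb E_t\big[P_\tau1_{V_\tau<1}F(y_k)F'(y_l)\big]\ll\mathbb E_t\big[(h_kF)(y_k)\,(h_lF')(y_l)\big].$$

*Proof.* Put
$$m_5=0,\quad m_4=s_k-1,\quad m_3=2s_k,\quad m_2=2s_k+s_l-1,\quad m_1=2s_k+2s_l .$$
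For each row $n$, the minimum $\ell_n=\min_j(m_j+js_n)$ is at most $5s_n$. It is attained at a unique index $j(n)$, which equals $5,4,3,2,1$ according as $n<k$, $n=k$, $k<n<l$, $n=l$ or $n>l$.

First reveal each $t_j$ modulo $\pi^{m_j}$. This determines $y_n$ modulo $\pi^{\ell_n}$. Then proceed in rounds, revealing in each round one more digit of $t_5$, then of $t_4$, and so on.

In round $h$, the digit of $t_j$ decides step $\ell_n+h$ of exactly the rows with $j(n)=j$. Each of these steps is uniform given the past, and their sites are pairwise tied. Rows $k$ and $l$ always move alone.

Consider the product of the following three quantities:

* the factors of $P_\tau$ decided so far, outside rows $k$ and $l$;
* the averages of $F\,\mathbb E[h_k\mid\mathcal F_{s_k+\tau}]$ and $F'\,\mathbb E[h_l\mid\mathcal F_{s_l+\tau}]$ over the current balls of $y_k$ and $y_l$;
* the factor $1_{W\le1}e^{-C_bW}$, where $W$ is the running sum of $\max|Y_v|\max|Y_w|$ over pairs of factors in the first item that are decided by the same digit.

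The increments of $W$ are predictable, so by (8) this product is a supermartingale. If $V_\tau<1$, then no factor of $P_\tau$ comes after a failure, and the final value of $W$ is at most $V_\tau$. So the left side of the lemma is at most $e^{C_b}$ times the initial expectation of the product.

Initially the first and third items equal $1$. The second is the product of the averages of $h_kF$ and $h_lF'$ at levels $\ell_k$ and $\ell_l$. Since rows $k$ and $l$ move alone, its expectation is the right side of the lemma. ∎

*Proof of Theorem 2.* Suppose first that $E$ is a union of balls of one level, and that only $a_1,\dots,a_N$ are to be placed. Let $1_{\rm rk}$ be the indicator of the rank condition. This event has probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Put
$$I_\tau=\mathbb E\big[1_{\rm reg}1_{\rm rk}\,P_\tau\,(1-V_\tau)_+\big].$$
Since $P_1=1$ and $V_1=0$, we have $I_1\ge1/8$ when $\varepsilon$ is small.

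Let $\tau\ge2$. Condition on $x$, the coins, $t_2,\dots,t_5$, and $t_1\bmod\pi^{\tau-1}$. This determines $P_{\tau-1}$ and $V_\tau$. The next digit of $t_1$ decides all the steps of time $\tau$, and their sites are pairwise tied. By (8),
$$I_\tau\ge I_{\tau-1}-(1+C_b)\,\mathbb E\big[1_{\rm reg}P_{\tau-1}1_{V_{\tau-1}<1}(V_\tau-V_{\tau-1})\big].$$

Apply Lemma 5 to each term $\alpha_v\alpha_w$ or $\varphi_v$ of $V_\tau-V_{\tau-1}$. For a term $\varphi_v$, use any second row with the constant function $1$. Summing over $\tau$ and using Proposition 3, we obtain
$$I_\tau\ge\tfrac18-C\varepsilon^{1/8}\qquad\text{for all }\tau,$$
where $C$ depends only on $b$. Choose $\varepsilon_0$ so that the right side is positive for $\varepsilon\le\varepsilon_0$.

For large $\tau$, every nontrivial step and every failure has been counted. So there is an outcome that satisfies the rank condition, in which no row fails and every $h_k(y_k)$ is positive. Then $y_1,\dots,y_N\in E$.

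For a general compact $E$, apply this to $E+\pi^N\Omega$ and $a_1,\dots,a_N$. The admissible tuples $(x,t_1,\dots,t_5)$ form a decreasing sequence of nonempty compact sets. Any point of their intersection has the required properties. ∎

*Proof of Theorem 1 and Corollary 1.* A subset of $K^d$ of positive measure contains a compact set of positive measure. By martingale convergence, this compact set has density at least $1-\varepsilon_0$ in some ball. Rescale that ball to $\Omega$ and apply Theorem 2.

For $d=1$, the rank condition says that the polynomial is nonconstant. For $d\ge5$ take
$$A=\{(a_n,a_n^2,\dots,a_n^5,0,\dots,0):n\ge1\},$$
and complete the linearly independent columns $t_1,\dots,t_5$ to an invertible matrix. ∎

## 6. Concluding remarks

The exponent $10^6$ in (1) was chosen for convenience. The degree enters through Lemma 5, which uses one coefficient for each of two chosen rows and one for each of the three ranges they leave. We do not know whether degree one suffices. If it does, Erdős's conjecture fails in $K$ itself.

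The proof uses the ultrametric inequality in an essential way: one digit of one coefficient decides exactly one step of a point. Over $\mathbb R$, carries make each digit interact with the neighbouring steps, so blocking a single level no longer separates two rows. It would be interesting to know whether Theorem 1 nevertheless holds on the real line.
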